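\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Triplexes as building blocks of large spin-3 condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three-atom clusters (triplexes) were found numerically to build the low-lying states of small spin-3 condensates, and were conjectured to do so in large ones. We prove this in the same single-mode model. If $g_6>g_4$ and $11g_2+7g_6-18g_4<0$, which covers $^{52}$Cr for every $g_0$, all states with excitation energy up to a constant times $N^2$ are exponentially close in $N$ to superpositions of products of the triplexes of spin 1 and 4. In the octahedral phase these triplexes fail, and one triplex of spin 3 takes their place.
\end{abstract}

\maketitle

\section{Introduction}

A many-body state can often be understood through a few small clusters that are repeated in it. Spinor condensates with one spatial mode give exact examples. The antiferromagnetic spin-1 ground state is a product of singlet pairs~\cite{LPB}. For spin 2 there are singlet pairs and singlet triplexes, and the Hamiltonian is solvable at every particle number $N$~\cite{KU,VIH}.

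Spin 3 is harder. Ho and Yin~\cite{HY} identified units from which all states of given total spin are made. For the singlets these units have 2, 4, 6, 10 and 15 atoms. That counting does not tell which units a given interaction selects. The solutions based on seniority require a condition on the interaction~\cite{VIH}, and the general case has mainly been treated by mean-field theory (MFT)~\cite{DH,SP,KaU}.

The closest earlier work is that of Bao~\cite{Bao}. Let $\xi_{\sigma,\lambda}$ be the symmetrized three-atom multiplet in which a pair of spin $\sigma$ and a third atom are coupled to spin $\lambda$. For $^{52}$Cr with $N=12$ and $18$, Bao found that products of the twelve states of $\xi_{2,1}$ and $\xi_{2,4}$ reproduce the lowest eigenstates well when $g_0/g_6$ exceeds a critical value near $0.08$. For a second, model interaction the seven states of $\xi_{4,3}$ did so at $N=18$. He conjectured that triplexes remain building blocks at large $N$. We know of no later proof or disproof.

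We prove the conjecture for both examples, with Bao's own triplexes and with an exponentially small error (Theorems~\ref{main} and~\ref{octa}). For the twelve triplexes the result holds on a whole quadrant of interactions and at every $g_0$, also below the critical value, where the small systems suggested otherwise. Behind it is an exact statement: for large $N$, a state of small total spin that contains enough pairs of spin 2 is a polynomial in these triplexes (Theorem~\ref{exact}). No numerical computation is used.

\section{Hamiltonian, eigenstates and their localization}

As in Ref.~\cite{Bao}, the atoms share one spatial wave function $\phi$, the dipolar force is neglected, and
\begin{equation}
H=\sum_{i<j}\ \sum_{S=0,2,4,6}G_S\,\mathcal P_S^{ij},\qquad G_S=g_S\int|\phi|^4\,d\mathbf r .
\end{equation}
Here $\mathcal P_S$ projects a pair onto spin $S$. The common factor in $G_S$ only sets the unit of energy, so we keep $G_S$ fixed as $N$ grows. The total spin $F$ and its component $M$ are conserved.

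For a unit spinor $z\in\mathbb C^7$ put $p_S(z)=\langle zz|\mathcal P_S|zz\rangle$ and $s(z)=|\langle z|\mathbf F|z\rangle|$. Since $\sum_Sp_S=1$ and $s^2=-12p_0-9p_2-2p_4+9p_6$, the mean-field energy per pair is~\cite{DH}
\begin{gather}
\mathcal E(z)=\sum_SG_Sp_S=c_0+c_1s^2+c_2p_0+c_3p_2,\label{mf}\\
c_1=\frac{G_6-G_4}{11},\qquad c_2=G_0+\frac{10G_6-21G_4}{11},\qquad c_3=G_2+\frac{7G_6-18G_4}{11}.\nonumber
\end{gather}
The $^{52}$Cr values of Ref.~\cite{Bao}, $G_4=0.5178G_6$ and $G_2=-0.0625G_6$, give $c_1=0.0438G_6$, $c_2=G_0-0.079G_6$ and $c_3=-0.273G_6$.

Let $\mathcal L_N(E_0)$ be the span of the eigenstates with energy at most $\binom N2E_0$. By the variational principle the ground energy is at most $\binom N2\min\mathcal E$. Hence, if $E_0>\min\mathcal E$, this space contains all eigenstates with excitation energy up to $\eta N^2$, for some $\eta>0$. We call a quantity \emph{exponentially small} if it is at most $Ce^{-\gamma N}$, with $C,\gamma>0$ independent of $N$ and of the normalized states involved.

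We represent a state $\Psi$ by the homogeneous polynomial $\Psi(z)=\langle\Psi|z^{\otimes N}\rangle$. Symmetrized products of states become products of polynomials, and
\begin{equation}
\langle\Phi|\Psi\rangle=\binom{N+6}{6}\int\Phi(z)\overline{\Psi(z)}\,dz,\label{res}
\end{equation}
where $dz$ is the uniform probability measure on unit spinors. Thus two normalized states have an exponentially small overlap if at every $z$ one of the two polynomials is exponentially small. The following lemma uses the standard moment method (compare Ref.~\cite{Kuw}). It holds for any number of modes.

\begin{lemma}\label{loc}
Let $X=\binom N2^{-1}\sum_{i<j}X_{ij}$ be Hermitian, with $\|X_{12}\|\le b$, and let $x(z)=\langle zz|X_{12}|zz\rangle$. Suppose the normalized state $\Psi$ is a superposition of eigenstates of $X$ whose eigenvalues differ from $x(z)$ by at least $\eta>0$. Then $|\Psi(z)|\le2e^{-\gamma N}$, where $\gamma>0$ depends only on $\eta/b$.
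\end{lemma}

\noindent\emph{Proof.} Put $Y=X-x(z)$, $Y_{12}=X_{12}-x(z)$ and $P=|zz\rangle\langle zz|$. Then $\|Y_{12}\|\le2b$ and $Y_{12}=Y_{12}(1-P)+(1-P)Y_{12}P$. A normalized symmetric state $\chi$ with at most $\alpha N$ atoms outside $z$ has $\|(1-P)\chi\|^2\le2\alpha$. So the compression of $Y$ to such states has norm at most $4b\sqrt{2\alpha}$. Choose $\alpha$ to make this equal to $\eta/2$. Each factor $Y$ moves at most two atoms out of $z$, so $\|Y^nz^{\otimes N}\|\le(\eta/2)^n$ for $n=\lfloor\alpha N/2\rfloor$. Since $\|Y^{-n}\Psi\|\le\eta^{-n}$, we get $|\Psi(z)|\le2^{-n}$. $\square$

In particular, a normalized $\Psi\in\mathcal L_N(E_0)$ is exponentially small wherever $\mathcal E(z)\ge E_0+\eta$.

\section{Total spin and number of $S=2$ pairs in the low-lying states}

The antisymmetric square of the spin-2 space, with basis $e_2,\dots,e_{-2}$, splits into spin 3 and spin 1. We can therefore regard a spin-3 spinor as a two-form on $\mathbb C^5$. This device is familiar from the geometry of the quintic del Pezzo threefold~\cite{MU,Fae}. Repeated lowering of $|3\rangle=e_2\wedge e_1$ gives
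\begin{equation}
|1\rangle=\sqrt{\tfrac35}\,e_2\wedge e_{-1}+\sqrt{\tfrac25}\,e_1\wedge e_0,\quad
|{-1}\rangle=\sqrt{\tfrac35}\,e_1\wedge e_{-2}+\sqrt{\tfrac25}\,e_0\wedge e_{-1},\quad
|{-3}\rangle=e_{-1}\wedge e_{-2}.
\end{equation}
In a suitable orthonormal basis $u_a$ of $\mathbb C^5$, any unit two-form reads~\cite{You}
\begin{equation}
z=\sigma_1u_1\wedge u_2+\sigma_2u_3\wedge u_4,\qquad\sigma_1\ge\sigma_2\ge0,\quad\sigma_1^2+\sigma_2^2=1.\label{normal}
\end{equation}
Define $\delta(z)=\sigma_1^2-\sigma_2^2$. The five components of $z\wedge z$ (the Pfaffians) form a spin-2 multiplet. They are thus proportional to the $S=2$ pair amplitudes, and $p_2\propto\sigma_1^2\sigma_2^2$. The spinor $z_A=(|3\rangle+|{-3}\rangle)/\sqrt2$ has $\delta=0$ and $p_2=\langle3,3;3,-3|2,0\rangle^2=25/84$. This fixes the constant:
\begin{equation}
p_2=\tfrac{25}{84}(1-\delta^2).\label{p2}
\end{equation}

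\begin{lemma}\label{min}
If $c_1>0$ and $c_3<0$, every minimizer of $\mathcal E$ has $s<1/3$ and $\delta<1/5$. If also $c_2\le0$, it has $s=\delta=0$.
\end{lemma}

\noindent\emph{Proof.} Put $\kappa=84c_1/|c_3|$. By Eqs.~(\ref{mf}) and (\ref{p2}),
\[
\mathcal E=\text{const}+c_2p_0+\tfrac{|c_3|}{84}(\kappa s^2+25\delta^2).
\]
The spinor $z_A$ has $s=\delta=0$ and the largest possible $p_0=1/7$. This settles the case $c_2\le0$. For $c_2>0$ use the trial spinor
\begin{align*}
\sqrt8\,z&=\sqrt5\cos\theta\,|3\rangle+\sqrt5\sin\theta\,|1\rangle+\sqrt3\cos\theta\,|{-1}\rangle-\sqrt3\sin\theta\,|{-3}\rangle\\
&=e_1\wedge\Big(-\sqrt5\cos\theta\,e_2+\sqrt2\sin\theta\,e_0+\tfrac3{\sqrt5}\cos\theta\,e_{-2}\Big)\\
&\quad-e_{-1}\wedge\Big(\sqrt3\sin\theta\,e_2+\sqrt{\tfrac65}\cos\theta\,e_0+\sqrt3\sin\theta\,e_{-2}\Big).
\end{align*}
It has $p_0=0$, and $s=2\cos^2\theta-\frac12$ when this number is nonnegative. The two vectors in parentheses are orthogonal, and their squared norms give $5\delta=|1-3s|$. Taking $s=3/(\kappa+9)$, we conclude that every minimizer satisfies
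\begin{equation}
\kappa s^2+25\delta^2\le\frac{\kappa}{\kappa+9}.\label{bound}
\end{equation}
Both inequalities follow. $\square$

We do not need to know the minimizers themselves. For $^{52}$Cr they pass through three phases as $g_0$ varies~\cite{DH}.

Let $\mathcal I_N^k$ be the span of the products of $k$ pairs of spin 2 with arbitrary states of the other $N-2k$ atoms.

\begin{lemma}\label{pairs}
Suppose that $s<s_0$ and $\delta<\delta_0<1$ on the set $\{\mathcal E\le E_0\}$. For large $N$, the space $\mathcal L_N(E_0)$ contains only total spins $F\le s_0N$. Its normalized states are exponentially close to $\mathcal I_N^k$, where $k=\lceil(1-\delta_0)N/2\rceil$.
\end{lemma}

\noindent\emph{Proof.} By compactness there is $\eta>0$ such that $s\le s_0-\eta$ and $\delta\le\delta_0-\eta$ on $R=\{\mathcal E\le E_0+\eta\}$. The states considered are exponentially small outside $R$.

The operator with $X_{12}=\mathbf F_1\cdot\mathbf F_2$ has $x(z)=s^2$ and eigenvalues $[F(F+1)-12N]/[N(N-1)]$. By Lemma~\ref{loc}, a normalized eigenstate in $\mathcal L_N(E_0)$ with $F>s_0N$ would be exponentially small on $R$ as well. For large $N$ this contradicts Eq.~(\ref{res}).

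Next let $\Phi$ be normalized and orthogonal to $\mathcal I_N^k$, and fix $z\in R$. Regard $\Phi$ as a state of bosons in the ten modes $u_a\wedge u_b$ of Eq.~(\ref{normal}), with the spin-1 part empty. Let $b_{ab}$ be the annihilation operators, and put
\[
q=b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}.
\]
The pair created by $q^\dagger$ is a Pfaffian, so its projection onto two spin-3 atoms is an $S=2$ pair. Hence $\Phi$ is orthogonal to the range of $(q^\dagger)^k$.

We have $[q,q^\dagger]=n+3$, where $n$ counts the atoms in the six modes that occur in $q$. The states $(q^\dagger)^r\chi$ with $q\chi=0$ and definite $n$ span the whole space. They are eigenstates of $q^\dagger q$ with eigenvalue $r(n-r+2)$. Only $r<k$ can occur in $\Phi$. So on $\Phi$ the operator $X=q^\dagger q/[N(N-1)]$ has eigenvalues at most
\[
\frac{k(N-k+2)}{N(N-1)}=\frac{1-\delta_0^2}{4}+O(1/N),
\]
while $x(z)=\sigma_1^2\sigma_2^2=(1-\delta^2)/4$. By Lemma~\ref{loc}, $\Phi$ is exponentially small, uniformly on $R$. By Eq.~(\ref{res}), it has an exponentially small overlap with every normalized state of $\mathcal L_N(E_0)$. $\square$

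For $^{52}$Cr, $\kappa\approx13.5$ and Eq.~(\ref{bound}) gives $\delta<0.16$. Up to an exponentially small remainder, the ground state can therefore be written with at least $84\%$ of the atoms in $S=2$ pairs. When $c_2\le0$, any fixed fraction below one can be reached.

\section{The triplexes of spin 1 and 4}

Write $N=3K+r$ with $r=0,1,2$. Let $\mathcal T_N$ be the span of the products of $K$ states taken from $\xi_{2,1}$ and $\xi_{2,4}$ with $r$ single atoms. For $r=0$ this is the space used in Ref.~\cite{Bao}. Each triplex contains an $S=2$ pair, so $\mathcal T_N\subset\mathcal I_N^K$. For small total spin the converse nearly holds.

\begin{theorem}\label{exact}
For each $\epsilon>0$ there is $N_0$ with the following property. If $N\ge N_0$ and $k\ge(\frac13+\epsilon)N$, then every state of $\mathcal I_N^k$ with total spin $F\le(\frac13-\epsilon)N$ lies exactly in $\mathcal T_N$.
\end{theorem}

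For the proof we identify the spinor $z$ with the binary sextic
\[
f=\sum_{n=0}^6\binom6na_nx^{6-n}y^n,\qquad a_n=z_{3-n}\Big/\sqrt{\tbinom6n},
\]
whose roots are the Majorana points~\cite{BTD}. Rotations extend to the group $SL_2(\mathbb C)$. Spins are coupled by the transvectants of classical invariant theory~\cite{GY}. For forms $g,h$ of orders $m,n$ these are
\begin{equation}
(g,h)_r=\frac{(m-r)!\,(n-r)!}{m!\,n!}\sum_{t=0}^r(-1)^t\binom rt
\frac{\partial^rg}{\partial x^{r-t}\partial y^t}\,\frac{\partial^rh}{\partial x^t\partial y^{r-t}} .
\end{equation}
The $S=2$ pairs are the coefficients of the quartic $A(f)=\frac12(f,f)_4$. For any quartic $B$ define
\begin{equation}
T(f,B)=(j,l),\qquad j=(f,B)_1,\qquad l=(f,B)_4 .
\end{equation}
The twelve triplexes are the coefficients of $T(f)\equiv T(f,A(f))$. Three spin-3 bosons have no state of spin 2, so
\begin{equation}
(f,B)_3=0\qquad\text{for }B=A(f).\label{syz}
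\end{equation}
A sextic is called \emph{null} if it has a root of multiplicity at least four. The next two lemmas are derived in Appendices~A and~B.

\begin{lemma}\label{growth}
Let $G\in\mathcal I_N^k$ have total spin $F$, where $N=3K>0$, $k\ge(\frac13+\epsilon)N$ and $F\le(\frac13-\epsilon)N$. Then $G$ vanishes on null sextics and where $A=0$. With $\eta=\epsilon N/8$ and a constant $C$ depending on $G$,
\begin{equation}
|G(f)|\le C\,|T(f)|^{K+\eta}\,|f|^{-3\eta}\qquad\text{for all }f\ne0.\label{gr}
\end{equation}
\end{lemma}

\begin{lemma}\label{recover}
Suppose $f$ is not null and $A(f)\ne0$. Then the differential of $T$ at $f$ is injective. Moreover, $T(f_n)\to T(f)$ implies that $f_n\to f$ up to multiplication by cube roots of unity.
\end{lemma}

\noindent\emph{Proof of Theorem~\ref{exact}.} We may take $\epsilon$ rational. We may also assume that $3$ divides $N$. Indeed $\Psi=N^{-1}\sum_\mu z_\mu\partial_\mu\Psi$, and $\partial_\mu\Psi\in\mathcal I_{N-1}^{k-1}$ has spins at most $F+3$. So one or two atoms can be removed at the cost of halving $\epsilon$. By rotational invariance it suffices to treat states with $M=F$.

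By Gordan's theorem~\cite{GY}, the highest-weight polynomials in the coefficients of $f$ and $B$ form a finitely generated algebra. The substitution $B=A(f)$ maps those of degree $k$ in $B$ onto the highest-weight states of the spaces $\mathcal I_N^k$, by complete reducibility. The labels $N,k,F$ of a monomial in the generators are linear in its exponents. The conditions
\[
3\mid N,\qquad k\ge(\tfrac13+\epsilon)N,\qquad F\le(\tfrac13-\epsilon)N
\]
therefore select a finitely generated semigroup of exponents (Gordan's lemma). Hence there are finitely many states $G_1,\dots,G_m$, each satisfying the hypotheses of Lemma~\ref{growth}, such that every state under consideration is a polynomial in them.

Let $\mathcal A$ be the algebra generated by the twelve components of $T$, and let $\mathcal B=\mathcal A[G_1,\dots,G_m]$. These are the coordinate rings of $Y$ and $Z$, the closures of the images of $T$ and of $(T,G_1,\dots,G_m)$. Zariski and ordinary closures agree here. By Eq.~(\ref{gr}), all $G_a$ vanish at the points of $Z$ where $T=0$. So a power of each $G_a$ lies in the ideal of $\mathcal B$ generated by $T$. Since the algebras are graded, $\mathcal B$ is a finite $\mathcal A$-module.

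Take a point $p\in Z$ at which some $G_a$ is nonzero. It is a limit of images of sextics $f_n$, and Eq.~(\ref{gr}) forces these to be bounded. Thus $p$ is the image of a sextic $f$ with $G_a(f)\ne0$. By Lemma~\ref{growth}, $f$ is not null and $A(f)\ne0$.

All $G_a$ are unchanged when $f$ is multiplied by a cube root of unity. Lemma~\ref{recover} then shows that near $T(f)$ the set $Y$ is a manifold, and that the part of $Z$ above it is the graph of holomorphic functions. The finite map $Z\to Y$ thus has a single, unramified point above $T(f)$. By Nakayama's lemma, $\mathcal A$ and $\mathcal B$ have the same localization at $T(f)$.

It follows that the conductor $\mathfrak c=\{g\in\mathcal A:g\mathcal B\subset\mathcal A\}$ contains an element that does not vanish at $p$. The conductor is an ideal of $\mathcal B$, and we have shown that its zeros lie in $\{G_1=\dots=G_m=0\}$. By the Nullstellensatz, every product of sufficiently many $G_a$ belongs to $\mathfrak c\subset\mathcal A$. For large $N$ this includes every monomial in the $G_a$ with $N$ atoms. $\square$

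We now obtain the main result. Let $\Pi_N$ be the orthogonal projector onto $\mathcal T_N$.

\begin{theorem}\label{main}
Let $G_6>G_4$ and $11G_2+7G_6-18G_4<0$, with $G_0$ arbitrary. There are $\eta,\gamma,C>0$ such that
\begin{equation}
\|\Psi-\Pi_N\Psi\|\le Ce^{-\gamma N}\label{final}
\end{equation}
for every normalized superposition $\Psi$ of eigenstates with excitation energy at most $\eta N^2$. More generally, for any interaction, such a bound holds on $\mathcal L_N(E_0)$ whenever $s<1/3$ and $\delta<1/3$ on $\{\mathcal E\le E_0\}$.
\end{theorem}

\noindent\emph{Proof.} For the general statement, choose $\epsilon>0$ such that $s<\frac13-\epsilon$ and $\delta<\frac13-2\epsilon$ on $\{\mathcal E\le E_0\}$. By Lemma~\ref{pairs}, $\Psi$ is exponentially close to its projection onto $\mathcal I_N^k$, with $k\ge(\frac13+\epsilon)N$. This projection commutes with rotations, so the projected state contains only spins $F\le(\frac13-\epsilon)N$. By Theorem~\ref{exact} it lies in $\mathcal T_N$ for large $N$. The finitely many smaller $N$ are absorbed in $C$.

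The two inequalities on the $G_S$ say that $c_1>0$ and $c_3<0$. By Lemma~\ref{min} and compactness, the general statement then applies to some $E_0>\min\mathcal E$. $\square$

This justifies the diagonalization of $H$ inside $\mathcal T_N$ that was performed in Ref.~\cite{Bao}. Since $\|H\|=O(N^2)$, Eq.~(\ref{final}) and the min--max principle show that, for large $N$, it gives every level in the window with an exponentially small error, in each sector $(F,M)$. For an eigenstate $\Psi$ of energy $E$ in the window, the residual $(\Pi_NH-E)\Pi_N\Psi$ is also exponentially small. If the level is separated from the others in its sector by at least an inverse power of $N$, the overlap of the exact and approximate eigenstates therefore tends to one exponentially.

The ground-state overlaps reported in Ref.~\cite{Bao} at $g_0/g_6=-1$ are $0.861$ for $N=12$ and $0.908$ for $N=18$. They were read as a sign that the triplex picture is poor below the critical point. By Theorem~\ref{main}, the weight missing from $\mathcal T_N$ is a finite-size effect.

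\section{The octahedral phase and the triplex of spin 3}

The choice of triplexes matters. Let $O$ be the set of spinors obtained from $(|2\rangle+|{-2}\rangle)/\sqrt2$ by rotations and phase factors. This is the octahedral state of the MFT~\cite{BTD,KaU}.

\begin{theorem}\label{octa}
Suppose the minimizers of $\mathcal E$ are exactly the spinors in $O$. Then there is $E_0>\min\mathcal E$ such that every normalized $\Psi\in\mathcal L_N(E_0)$ has the following properties.

(a) It is exponentially close to the span of the products of $K$ states of $\xi_{4,3}$ with $r$ single atoms.

(b) Its projection onto $\mathcal T_N$ is exponentially small.

\noindent The hypothesis holds for the model interaction $(G_0,G_2,G_4,G_6)=(-0.2,\,0.2,\,-1,\,1)$ of Ref.~\cite{Bao}.
\end{theorem}

For $r=0$ the span in (a) has dimension at most $\binom{K+6}6$. Asymptotically this is $1/729$ of the dimension of the full space.

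\noindent\emph{Proof.} Put $\beta=1-7p_0\ge0$, and let $\mathsf N_{ab}=\frac12\langle F_aF_b+F_bF_a\rangle-4\delta_{ab}$ be the traceless nematic tensor. With $X=\mathbf F_1\cdot\mathbf F_2$ we have $\mathrm{Tr}\,\mathsf N^2=\langle zz|X^2+X/2-48|zz\rangle$. Evaluating this in the four channels gives (compare Ref.~\cite{DH})
\begin{equation}
\mathrm{Tr}\,\mathsf N^2=126p_2-30\beta+\tfrac{15}2s^2.\label{nem}
\end{equation}
Choose the phase of $z$ so that $z=u+iv$, with $u,v$ orthogonal and even under time reversal. Then $\beta=4|u|^2|v|^2$ and $s\le6|u||v|$, so $s^2\le9\beta$.

A nonzero sextic with $A=0$ is equivalent under $SL_2(\mathbb C)$ and scaling to $x^6$, $x^5y$ or the octahedral form~\cite{MU}. By the Kempf--Ness theorem~\cite{KN}, $s=0$ occurs only on closed orbits, and there on a single orbit of rotations. Hence $s$, $\beta$ and $\mathsf N$ all vanish exactly on $O$. For the model interaction, Eqs.~(\ref{mf}) and (\ref{nem}) give
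\[
11\,\mathcal E=\text{const}+\tfrac8{21}s^2+\tfrac{248}{105}\beta+\tfrac{68}{315}\mathrm{Tr}\,\mathsf N^2 ,
\]
which proves the last assertion. In the same way,
\begin{equation}
\tfrac6{11}-p_4=\tfrac1{77}\big(\mathrm{Tr}\,\mathsf N^2+9\beta-\tfrac12s^2\big)\ge0,\quad\text{with equality exactly on }O.\label{p4}
\end{equation}

From Eq.~(\ref{p4}) we derive in Appendix~C that $\zeta^{\otimes N}$ is exponentially close to the span in (a), uniformly for $\zeta$ in a neighborhood of $O$. A normalized state orthogonal to that span is therefore exponentially small on this neighborhood. If $E_0$ is close enough to $\min\mathcal E$, Lemma~\ref{loc} makes $\Psi$ exponentially small outside it. Equation~(\ref{res}) proves (a).

For (b), take a normalized $\Phi\in\mathcal T_N\subset\mathcal I_N^K$ and $\zeta\in O$. Since $A(\zeta)=0$, the polynomial $\Phi$ vanishes to order $K$ at $\zeta$. In other words, $\Phi$ has at least $K$ atoms outside the mode $\zeta$. If $|\langle\zeta|z\rangle|^2\ge0.9$, the weight of such configurations in $z^{\otimes N}$ is an exponentially small binomial tail. So $\Phi$ is exponentially small near $O$, and Eq.~(\ref{res}) applies again. $\square$

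\section{Final remarks}

Triplexes are building blocks of arbitrarily large spin-3 condensates, for $^{52}$Cr at any $g_0$ and in the octahedral phase. For the twelve triplexes the mechanism is simple. The interaction binds more than two thirds of the atoms into $S=2$ pairs and keeps the total spin below $N/3$, and any such state can be regrouped into triplexes. The pair and triplex descriptions of $^{52}$Cr thus hold at the same time. A large overlap with a cluster space should not be taken to single out one kind of cluster.

The results concern the single-mode Hamiltonian. The constants $N_0$, $C$ and $\gamma$ have not been computed, so the theorems do not predict the overlaps at a particular $N$ or say that they increase monotonically. Interactions outside the hypotheses of Theorems~\ref{main} and~\ref{octa} are not treated.

\appendix

\section{The growth estimate}

All forms are written with binomial coefficients, for example $B=\sum_n\binom4nB_nx^{4-n}y^n$. Then
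\begin{align}
\tbinom8nj_n&=\sum_{r+t=n}\tbinom5r\tbinom3t\,(a_rB_{t+1}-a_{r+1}B_t),\label{jl}\\
l_n&=a_nB_4-4a_{n+1}B_3+6a_{n+2}B_2-4a_{n+3}B_1+a_{n+4}B_0.\nonumber
\end{align}
The condition $(f,B)_3=0$ reads
\begin{align}
a_0B_3-3a_1B_2+3a_2B_1-a_3B_0&=0,& a_0B_4-6a_2B_2+8a_3B_1-3a_4B_0&=0,\nonumber\\
a_1B_4-2a_2B_3+2a_4B_1-a_5B_0&=0,& 3a_2B_4-8a_3B_3+6a_4B_2-a_6B_0&=0,\label{five}\\
a_3B_4-3a_4B_3+3a_5B_2-a_6B_1&=0.\nonumber
\end{align}
We use the following fact.

\smallskip\noindent$(*)$ \emph{If $f,B\ne0$ and $T(f,B)=0$, then $f$ and $B$ are powers of one linear form.}\smallskip

\noindent Indeed, $j=0$ says that $f^2/B^3$ is constant. So $f\propto g^3$ and $B\propto g^2$ for a quadratic form $g$. If $g$ has distinct roots we may take $g=xy$, and then $l_1=6a_3B_2\ne0$.

We now prove Lemma~\ref{growth}. The whole multiplet of $G$ lies in $\mathcal I_N^k$, so it vanishes where $A=0$. A null sextic can be rotated so that it contains only components $\mu\ge1$. A monomial in these has $M\ge N>F$, so the multiplet vanishes there too.

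By homogeneity it suffices to prove Eq.~(\ref{gr}) for $|f|$ of order one. Outside a neighborhood of the sixth powers, $(*)$ and compactness give $|T(f)|\ge c|A(f)|$ with $c>0$. Also $|G|\le C|A|^k$ and $k\ge K+\eta$, so the estimate holds there.

Near a sixth power, we use a rotation, a rescaling and a small substitution $x\to x-a_1y$ to arrange $a_0=1$ and $a_1=0$. These operations change the norms of multiplets by bounded factors. If $f=x^6$ both sides of Eq.~(\ref{gr}) vanish. Otherwise write $a_n=\rho^n\hat a_n$, with $0<\rho\le1$ and $\hat f$ in the compact set
\[
\Omega=\{a_0=1,\ a_1=0,\ \max_{n\ge2}|a_n|=1\}.
\]
A polynomial of degree $N$ and magnetization $M$ scales as $\rho^{3N-M}$. Thus $j_n$ scales as $\rho^{5+n}$ and $l_0$ as $\rho^8$, and
\begin{equation}
|G(f)|\le C\rho^{3N-F}|A(\hat f)|^k,\qquad|T(f)|\ge\rho^8\max(|j_0|,\dots,|j_3|,|l_0|)(\hat f).\label{sc}
\end{equation}

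We claim that the maximum in Eq.~(\ref{sc}) is at least $c|A(\hat f)|$. By compactness it suffices to show that no $f\in\Omega$ and $B\ne0$ satisfy Eqs.~(\ref{five}) together with $j_0=\dots=j_3=l_0=0$. These last five equations are
\begin{gather*}
B_1=0,\qquad3B_2=5a_2B_0,\qquad3B_3=10a_3B_0,\\
B_4+15a_2B_2-10a_4B_0=0,\qquad B_4+6a_2B_2+a_4B_0=0.
\end{gather*}
If $B_0=0$ they give $B=0$, so take $B_0=1$. Equations~(\ref{five}) include $B_3=a_3$ and $B_4-6a_2B_2-3a_4=0$. The first gives $a_3=B_3=0$. The second completes a linear system for $B_4$, $a_2B_2$ and $a_4$ with determinant $168$, so these three vanish. Then $a_2=B_2=0$, and Eqs.~(\ref{five}) give $a_5=a_6=0$. Hence $f=x^6\notin\Omega$, which proves the claim.

Finally, $3N-F\ge8(K+\eta)$ and $k\ge K+\eta$. Equation~(\ref{sc}) now yields
\[
|G(f)|\le C\big(\rho^8|A(\hat f)|\big)^{K+\eta}\le C'|T(f)|^{K+\eta}.\qquad\square
\]

\section{Recovering a spinor from its triplex amplitudes}

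To prove Lemma~\ref{recover} we first recover $B=A(f)$ from a linear relation, and then recover $f$. Relations between transvectants were used in a similar spirit in Ref.~\cite{AC}. For a quartic $U$ define
\[
\mathsf M U=(j,U)_4-\tfrac12(l,U)_1 .
\]
The map $\mathsf M$ depends linearly on $T=(j,l)$. On the coefficients $(U_0,\dots,U_4)$ it is the matrix
\begin{equation}
\begin{pmatrix}
j_4+\frac12l_1&-4j_3-\frac12l_0&6j_2&-4j_1&j_0\\
j_5+\frac18l_2&-4j_4+\frac14l_1&6j_3-\frac38l_0&-4j_2&j_1\\
j_6&-4j_5+\frac14l_2&6j_4&-4j_3-\frac14l_0&j_2\\
j_7&-4j_6&6j_5+\frac38l_2&-4j_4-\frac14l_1&j_3-\frac18l_0\\
j_8&-4j_7&6j_6&-4j_5+\frac12l_2&j_4-\frac12l_1
\end{pmatrix}.\label{M}
\end{equation}
We show that $\mathsf MB=0$ for all $f$, and we determine $\ker\mathsf M$ under the hypotheses of the lemma.

Up to $SL_2(\mathbb C)$ and scaling, a nonzero quartic is $x^4$, $x^3y$, $x^4+x^2y^2$, or a diagonal matrix in Cartesian notation. The last class consists of the quartics with four simple or two double roots. If $B=x^4$, Eqs.~(\ref{five}) give $a_3=\dots=a_6=0$, so $f$ is null. Three cases remain.

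\smallskip\noindent\emph{Case 1: $B\propto4x^3y$.} Equations~(\ref{five}) give $a_2=a_3=a_4=a_6=0$. Then $A=2a_0a_5x^3y$, so $a_0a_5\ne0$. Up to a common factor, the only components of $T$ that can be nonzero are $j_0=a_0$, $j_1=a_1/4$, $j_5=-a_5/4$ and $l_2=-4a_5$. The equations $\mathsf MU=0$ become
\[
a_0U_4=a_1U_3,\qquad a_1U_4=3a_5U_0,\qquad a_5U_2=a_5U_3=0.
\]
The kernel is spanned by $B$.

\smallskip\noindent\emph{Case 2: $B\propto6x^4+6x^2y^2$.} Equations~(\ref{five}) give $(a_0,\dots,a_6)=(P,-2Q,-3R,Q,R,0,R)$. Then $A=\nu(x^4+x^2y^2)$ with $\nu=PR+8Q^2+27R^2\ne0$. Up to a common factor,
\[
j=\big(12Q,\ \tfrac38(P+30R),\ -3Q,\ -\tfrac{15}8R,\ 0,\ -\tfrac38R,\ 0,\ -\tfrac38R,\ 0\big),\qquad l=(-12R,\,6Q,\,12R).
\]
Substitution in Eq.~(\ref{M}) gives $\mathsf MB=0$, so we may subtract a multiple of $B$ from $U$ and assume $U_2=0$. The five rows of $\mathsf MU=0$ are then
\begin{align*}
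2QU_0+9RU_1-(P+30R)U_3+8QU_4&=0,\\
3RU_0+4QU_1+32QU_3+(P+30R)U_4&=0,\\
3RU_1+7RU_3-2QU_4&=0,\\
RU_0+4QU_3+RU_4&=0,\\
RU_1+5RU_3-2QU_4&=0.
\end{align*}
If $R=0$, then $Q\ne0$, and $U_4$, $U_3$, $U_1$, $U_0$ vanish in turn. If $R\ne0$, the third and fifth rows give $U_1=-U_3$ and $QU_4=2RU_3$. The second row minus three times the fourth, multiplied by $R$, then gives $\nu U_4=0$. So $U=0$, and the kernel is again spanned by $B$.

\smallskip\noindent\emph{Case 3: $B=\mathrm{diag}(b_1,b_2,b_3)$.} Represent spin $S$ by traceless symmetric tensors of rank $S$. Couplings are unique up to nonzero factors, so we may use the following expressions.
\begin{itemize}
\item $(f,B)_3$ is $\varepsilon_{ade}f_{bdc}B_{ce}+(a\leftrightarrow b)$.
\item $A_{ab}$ is the traceless part of $f_{acd}f_{bcd}$.
\item $l_a=f_{abc}B_{bc}$.
\item The tensor $J$ of $j$ is that of the harmonic part of $\mathbf x\cdot(\nabla f\times B\mathbf x)$, where $f=f_{abc}x_ax_bx_c$.
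\end{itemize}
Put $d_1=b_2-b_3$ and $\tau_1=d_1^2+d_2d_3$. Formulas in this case hold together with their cyclic permutations. Equation~(\ref{syz}) gives $f_{123}=0$ and
\[
(f_{111},f_{122},f_{133})=v_1\,(d_2-d_3,\,-d_2,\,d_3)
\]
for some $\mathbf v\in\mathbb C^3$. Substituting, and choosing the scale of $J$, we find (with no sums over repeated indices)
\[
A=6(\mathbf v\cdot B\mathbf v)B,\qquad l_1=2d_2d_3v_1,\qquad J_{23aa}=d_1f_{1aa},\qquad J_{aabb}=0 .
\]
In particular $\mathbf v\cdot B\mathbf v\ne0$.

Consider $(\mathsf M'U)_{ab}=J_{abcd}U_{cd}+[\hat l,U]_{ab}$, where $\hat l_{ab}=\varepsilon_{abc}l_c$. Write $\mathbf u=(U_{11},U_{22},U_{33})$, $\mathbf t=(U_{23},U_{31},U_{12})$ and $t'_a=\tau_at_a$. Using $d_2-d_3=-3b_1$ we obtain
\begin{gather}
\big((\mathsf M'U)_{23},(\mathsf M'U)_{31},(\mathsf M'U)_{12}\big)=-3(\mathbf d\cdot\mathbf u)\,B\mathbf v+2\,\mathbf t'\times\mathbf v,\label{off}\\
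\sum_ad_a(\mathsf M'U)_{aa}=-12\,\mathbf t'\cdot B\mathbf v,\qquad
\sum_ab_a(\mathsf M'U)_{aa}=8d_1d_2d_3\,\mathbf t\cdot\mathbf v.\label{diag}
\end{gather}
The diagonal of $\mathsf M'U$ vanishes when $\mathbf t=0$, and $\mathbf d\cdot\mathbf b=0$. So $\mathsf M'B=0$. Case 3 covers a dense set of sextics, and therefore this identity holds for all $f$. It fixes the ratio of the two terms in $\mathsf M'$. Comparison with Case 1 shows that $\mathsf M'$ is a nonzero multiple of $\mathsf M$.

Now let $\mathsf MU=0$. The scalar product of Eq.~(\ref{off}) with $\mathbf v$ gives $\mathbf d\cdot\mathbf u=0$. Since $\mathbf u$ is traceless, it is proportional to $\mathbf b$. Next Eq.~(\ref{off}) gives $\mathbf t'\propto\mathbf v$, and the first of Eqs.~(\ref{diag}) gives $\mathbf t'=0$. If no $\tau_a$ vanishes, the kernel is spanned by $B$.

Suppose that $\tau_1=0$. As $B\ne0$, this implies $d_1d_2d_3\ne0$, $b_1\ne0$ and $\tau_2\tau_3\ne0$. Thus $t_2=t_3=0$, and the second of Eqs.~(\ref{diag}) gives $t_1v_1=0$. The kernel can exceed the line of $B$ only in the \emph{exceptional case} $\tau_1=v_1=0$.

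In that case take axis 1 as the quantization axis. Then $f$ and all elements of the kernel are even in $x$ and in $y$. In binary notation $U_2\propto U_{11}$, and $U_0,U_4\propto U_{22}-U_{33}\pm2iU_{23}$. Hence $B_0B_2B_4\ne0$, and no nonzero element of the kernel is a fourth power. For any even pair of forms satisfying Eqs.~(\ref{five}), Eq.~(\ref{jl}) gives
\begin{gather*}
16j_3=a_0B_4-5a_4B_0,\qquad l_0=2(a_0B_4-a_4B_0),\qquad6a_2B_2=a_0B_4-3a_4B_0,\\
16j_5=5a_2B_4-a_6B_0,\qquad l_2=2(a_6B_0-a_2B_4),\qquad6a_4B_2=a_6B_0-3a_2B_4,\\
8j_1=3a_0B_2-5a_2B_0 .
\end{gather*}
So $T$ determines the six products $a_0B_4$, $a_4B_0$, $a_2B_2$, $a_6B_0$, $a_2B_4$ and $a_4B_2$. At our point $a_2$ and $a_4$ do not both vanish, since otherwise $f=0$. Exchanging $x$ and $y$ if necessary, assume $a_2\ne0$. Once the scale $a_2$ is fixed, these products and $j_1$ give $B_2$, $B_4$, $a_0$, $B_0$, $a_4$ and $a_6$ in turn, by divisions by nonzero numbers. Thus, among even pairs satisfying Eqs.~(\ref{five}), $T$ determines the tensor $f\otimes B$ uniquely and smoothly.

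\smallskip\noindent\emph{Conclusion.} In every case no nonzero $U\in\ker\mathsf M$ is a fourth power. By $(*)$, the map $g\mapsto T(g,U)$ is injective, and in particular $T(f)\ne0$.

Let $T(f_n)\to T(f)$. Put $U_n=A(f_n)/|A(f_n)|$ and $g_n=|A(f_n)|f_n$, so that $T(g_n,U_n)=T(f_n)$. Along any subsequence on which $U_n\to U$, we have $U\in\ker\mathsf M$. By injectivity $g_n\to g$, with $T(g,U)=T(f)$ and $(g,U)_3=0$. If $U\propto B$, injectivity gives $g\propto f$. In the exceptional case $U$ is even, and injectivity forces $g$ to be even too. The preceding paragraph again gives $g\propto f$. So $f_n$ tends to $f$ projectively. Since $T$ is cubic and $T(f)\ne0$, it tends to $f$ up to cube roots of unity.

Finally, let $\dot f$ be a tangent vector with $\dot T=0$. Differentiating $\mathsf MA=0$ gives $\dot A\in\ker\mathsf M$. Also $T(\dot f,A)+T(f,\dot A)=0$. The same two arguments yield $\dot A=\lambda A$ and $\dot f=-\lambda f$ for some $\lambda$. But $A$ is quadratic, so $\dot A=-2\lambda A$. Hence $\lambda=0$ and $\dot f=0$. $\square$

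\section{Product states near an octahedral spinor}

We use the $\bar\partial$ method that is customary for Bergman kernels~\cite{Ber,CM}. The only analytic input is H\"ormander's estimate~\cite{Dem}, in the following form. Let $\psi$ be a smooth weight of strictly positive curvature on $\mathcal O(1)$ over $\mathbb P^6$. For large $K$, every smooth $\bar\partial$-closed $(0,1)$-form $\omega$ with values in $\mathcal O(K)$ equals $\bar\partial v$ for some $v$ with
\[
\int|v|^2e^{-K\psi}\le\int|\omega|^2e^{-K\psi}.
\]

\smallskip\noindent\emph{The triplex map.} Use orthonormal bases that are even under time reversal, and let a dot denote the bilinear product. Let $A^{(S)}(z,w)$ be the spin-$S$ projection of $z\otimes w$. Define
\[
I(z)=A^{(4)}(z,z)\cdot A^{(4)}(z,z),\qquad W=\tfrac{11}{24}\nabla I .
\]
The components of $W$ span the multiplet $\xi_{4,3}$.

A symmetric bilinear map on a complex Hilbert space has the same norm as its quadratic map. So Eq.~(\ref{p4}) gives $|A^{(4)}(z,w)|^2\le\frac6{11}$ for unit vectors. Since $w\cdot\nabla I=4A^{(4)}(z,z)\cdot A^{(4)}(z,w)$, we have
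\begin{equation}
|W(z)|\le|z|^3,\quad\text{with equality for }z\ne0\text{ only if }z/|z|\in O.\label{W}
\end{equation}
On real unit vectors $I=p_4=(6-18p_2)/11$. Therefore
\[
W=(z\cdot z)\,z-\tfrac34\nabla\big(A^{(2)}(z,z)\cdot A^{(2)}(z,z)\big).
\]
Take $\zeta_0=(|2\rangle+|{-2}\rangle)/\sqrt2$. Since $A^{(2)}(\zeta_0,\zeta_0)=0$, we have $W(\zeta_0)=\zeta_0$. Under the octahedral group, $\mathbb C^7$ splits into the line of $\zeta_0$, the three directions of infinitesimal rotations, and an inequivalent triplet that contains $|0\rangle$. From $\langle3,2;3,0|2,2\rangle^2=5/21$ we get $p_2(\zeta_0+t|0\rangle)=\frac{20}{21}t^2+O(t^3)$. The eigenvalues of $dW$ on the three parts are thus $3$, $1$ and $1-\frac32\cdot\frac{20}{21}=-\frac37$. So $W$ maps a neighborhood $V$ of $[\zeta_0]\in\mathbb P^6$ biholomorphically onto another such neighborhood. Let $z(w)$ be the local inverse, defined up to a cube root of unity.

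\smallskip\noindent\emph{The weight.} Both $\psi_0(w)=\log|w|^2$ and $\psi_1(w)=\log|z(w)|^6$ have strictly positive curvature. By Eq.~(\ref{W}), $\Delta=\psi_1-\psi_0$ is nonnegative, and it vanishes at $[\zeta_0]$. Hence $\Delta=O(\rho^2)$ and $\nabla\Delta=O(\rho)$, where $\rho$ is the distance to $[\zeta_0]$ in a chart.

Choose a cutoff $0\le\theta(\rho)\le1$ that equals 1 near $\rho=0$, is supported in $\rho<\rho_1$, and has $|\rho\theta'|$ and $|\rho^2\theta''|$ small. This is possible for any $\rho_1$, by taking a slowly varying function of $\log\rho$. The curvature of $\psi=\psi_0+\theta\Delta$ is a convex combination of those of $\psi_0$ and $\psi_1$ plus a small error, so it is strictly positive.

For $\rho_1$ small there is $c>0$ such that
\begin{equation}
e^{\psi_1(W(z))}\le(1-c)|z|^6\qquad\text{if }[z]\notin V\text{ and }[W(z)]\in\mathrm{supp}\,\theta.\label{far}
\end{equation}
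Otherwise, as $\rho_1\to0$, we would find a limit point $[z]\notin V$ with equality in Eq.~(\ref{W}) and with $[W(z)]=[\zeta_0]$. This is impossible because $[W(z)]=[z]$ on $O$. For $[z]\in V$ we have $\psi\le\psi_1$. Together with Eqs.~(\ref{W}) and (\ref{far}), this gives
\begin{equation}
e^{\psi(W(z))}\le|z|^6\qquad\text{for all }z.\label{all}
\end{equation}

\smallskip\noindent\emph{The approximation.} Let $\chi$ be a cutoff that equals 1 near $[\zeta_0]$ and is supported in the interior of $\{\theta=1\}$. For a unit spinor $\zeta$ put $g(w)=\langle\zeta|z(w)\rangle^3$. If $\zeta$ is close to $\zeta_0$, then $|g|^2e^{-\psi_1}$ is bounded by a constant less than one wherever $\chi\ne1$.

Solve $\bar\partial v=g^K\bar\partial\chi$ by H\"ormander's estimate. Then $\int|v|^2e^{-K\psi}$ is exponentially small, and $P=\chi g^K-v$ is a homogeneous polynomial of degree $K$ in $w$.

Outside the support of $\chi$ the section $v$ is holomorphic. In the interior of $\{\theta=1\}$ the section $v+(1-\chi)g^K$ is holomorphic, and its second term is exponentially small in the weighted norm. The mean value inequality on balls of radius $1/K$ costs only a power of $K$. It shows that $|v|^2e^{-K\psi}$ is exponentially small at every point.

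For unit $z$ write
\[
P(W(z))-\langle\zeta|z\rangle^{3K}=-v(W(z))+\big[(\chi g^K)(W(z))-\langle\zeta|z\rangle^{3K}\big].
\]
The first term is exponentially small by Eq.~(\ref{all}). If $[z]\in V$, the bracket equals $(\chi-1)\langle\zeta|z\rangle^{3K}$, which is exponentially small. If $[z]\notin V$, its first part is exponentially small by Eq.~(\ref{far}), and its second part is so because $|\langle\zeta|z\rangle|$ is bounded away from one. Where $W(z)=0$, the terms containing $W$ are zero.

The polynomial $P(W(z))$ is a superposition of products of $K$ states of $\xi_{4,3}$. Multiply it by $\langle\zeta|z\rangle^r$ and use Eq.~(\ref{res}). This shows that $\zeta^{\otimes N}$ is exponentially close to the span in Theorem~\ref{octa}(a), uniformly for $\zeta$ near $\zeta_0$. Rotations and phase factors extend the statement to a neighborhood of $O$. $\square$

\end{document}
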